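\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Isolated vertices in the partial duplication random graph:\\
  a short proof of the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  The partial duplication random graph grows by one vertex at a time.
  The new vertex selects a uniformly distributed parent and is joined
  to each neighbor of the parent independently with probability~$p$.
  Hermann and Pfaffelhuber proved that the proportion of isolated
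  vertices tends to~1 almost surely if $pe^p\leq 1$, and they computed
  the limit of its expectation if $pe^p>1$.

  We give a short, self-contained proof of their theorem, which rests
  on two facts. (i) There is an explicit non-decreasing function~$h$
  whose average over all degrees of the graph is a martingale. (ii)
  Summing the increments of~$h$ gives $h(\infty)=1+\rho\,h(\infty)$
  with $\rho=\frac1p\log\frac1p$. This one equation locates the
  threshold, settles the critical case and evaluates the limit. The
  argument runs in discrete time and needs no tool beyond the
  martingale convergence theorem.
\end{abstract}

\section{Introduction}
When a gene is duplicated, the protein encoded by the copy keeps some
of the interactions of the original. The partial duplication random
graph is a basic model for networks which grow in this way; see
\cite{Bhan2002}, \cite{Chung2003} and \cite{Bebek2006}. Vertices stand
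for proteins, edges for interactions, and a copy inherits each edge of
its parent with probability~$p$. A copy which inherits nothing stays
isolated, as do all its descendants. It is therefore natural to ask
how much of the graph is isolated in the long run.

\cite{LiChoiWu2013} showed that the expected proportion of vertices of
any given degree has a limit. \cite{HP2016} determined these limits
and found a phase transition at the root $p^\ast\approx0.567$ of
$pe^p=1$. They embed the graph in continuous time and analyze a dual,
piecewise deterministic Markov process. Later work on the degrees is
based on a birth process with binomial catastrophes; see
\cite{Jordan2018}, \cite{HP2020,HP2021} and \cite{BarbourLo2022}.

In this paper, we reprove the main result of \cite{HP2016} (Theorem~1
in the arXiv version, Theorem~2.7 in the journal) for all $p\in[0,1]$,
including the critical case and the formula for the limit; see
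Theorem~\ref{T1}. We work with the graph itself and construct no
auxiliary process. The key step is a summation, which yields the
supremum of a harmonic function without any asymptotic estimate; see
Lemmas~\ref{l:sum} and~\ref{l:h}. Earlier proofs are compared with
ours in Remark~\ref{rem:earlier}, and the ideas we borrow are listed
in Remark~\ref{rem:credit}.

\section{Model and results}

\subsection{Model}
We keep the notation of \cite{HP2016}.

\begin{definition}[Partial duplication random graph]
  Fix $p\in[0,1]$ and a deterministic simple graph $G_{n_0}$ with
  $n_0\geq1$ vertices. For $n\geq n_0$, the graph $G_{n+1}$ is built
  from $G_n$ by selecting a uniformly distributed vertex (the
  \emph{parent}), adding one new vertex, and joining the new vertex to
  each neighbor of the parent independently with probability~$p$. We
  set $\mathcal F_n:=\sigma(G_{n_0},\dots,G_n)$.
\end{definition}

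\begin{definition}[Degree distribution]
  Let $F_k^\circ(n)$ be the proportion of vertices of $G_n$ which have
  degree~$k$. The generating function and the factorial moments of
  this distribution are
  $$
    H_q^\circ(n):=\sum_{k\geq0}F_k^\circ(n)q^k,\quad q\in[0,1],
    \qquad
    S_m^\circ(n):=\sum_{k\geq m}k(k-1)\cdots(k-m+1)F_k^\circ(n).
  $$
  In particular, $H_0^\circ(n)=F_0^\circ(n)$ is the proportion of
  isolated vertices, and $S_m^\circ(n)=0$ for $m\geq n$.
\end{definition}

\subsection{Results}
The following theorem is proved in Section~\ref{S:proof}, using the
tools from Section~\ref{S:prep}.

\begin{remark}[Notation]
  We write $p^\ast$ for the unique root of $pe^p=1$ and, if $p>0$,
  $$\rho:=\tfrac1p\log\tfrac1p.$$
  Thus, $\rho\geq1$ if and only if $p\leq p^\ast$. Empty sums are~0
  and empty products are~1.
\end{remark}

\begin{theorem}[Frequency of isolated vertices]\label{T1}\mbox{}
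  \begin{enumerate}
  \item If $p\leq p^\ast$, then
    $\sup_{q\in[0,1]}|H_q^\circ(n)-1|\xrightarrow{n\to\infty}0$, and
    in particular $F_0^\circ(n)\xrightarrow{n\to\infty}1$, almost
    surely.
  \item If $p>p^\ast$, then for every $q\in[0,1)$,
    $$
      \mathbf E[H_q^\circ(n)]\xrightarrow{n\to\infty}x_\infty
      :=1-(1-\rho)\sum_{m\geq1}\frac{S_m^\circ(n_0)}{m!}(-1)^{m-1}
      \prod_{\ell=1}^{m-1}\Big(1-\frac{1-p^\ell}{p\ell}\Big),
    $$
    and in particular
    $\mathbf E[F_0^\circ(n)]\xrightarrow{n\to\infty}x_\infty$. We have
    $x_\infty<1$ whenever $G_{n_0}$ has an edge. Moreover,
    $H_q^\circ(n)$ converges almost surely to a limit which does not
    depend on $q\in[0,1)$.
  \end{enumerate}
\end{theorem}

\begin{remark}[The original statement]
  \cite{HP2016} assume that $G_{n_0}$ is connected, which we do not
  need. The existence of an edge is implicit there, since otherwise
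  all vertices are isolated at all times. The almost sure convergence
  in~2.\ is not part of the original theorem. It was added, in
  continuous time and for $p<1$, by \cite{HP2021}.
\end{remark}

\begin{remark}[Connections to earlier proofs]\label{rem:earlier}\mbox{}
  \begin{enumerate}
  \item After the embedding and the duality, \cite{HP2016} treat three
    regimes of the dual process separately. For $p<p^\ast$, they
    compare its logarithm with a Poisson process with drift. For
    $p>p^\ast$, they bound return times, apply an ergodicity criterion
    for piecewise deterministic processes, and obtain the factor
    $1-\rho$ from the ergodic theorem. For $p=p^\ast$, they use a
    coupling in~$p$. The proof in \cite{HP2021} identifies the
    expected degree distribution with the law of a branching process
    with disasters, a class which goes back to \cite{Kaplan1975}. It
    then quotes the survival probability from \cite{HP2020}, where it
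    is again derived from the dual process.
  \item \citet[Section~2]{BarbourLo2022} obtain the threshold for the
    birth--catastrophe process from Foster--Lyapunov criteria, with a
    different test function and drift expansion for each regime, and
    return to discrete time by a coupling. These criteria decide
    whether the survival probability is positive, but do not give its
    value. \cite{Dey2026} use drift criteria as well, for a variant in
    which a copy may be joined to its parent.
  \item In the proof below, the embedding, the duality, the couplings
    and the recurrence criteria are all absent. The three regimes and
    the factor $1-\rho$ are read off from the single
    equation~\eqref{eq:key}. The papers above also contain results
    which we do not address, such as rates of convergence, subgraph
    counts and extensions to other models.
  \end{enumerate}
\end{remark}

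\begin{remark}[Origin of the ingredients]\label{rem:credit}
  Proposition~\ref{P:rec} is the usual one-step recursion for the
  degree distribution. The operator $Q$ in it is the generator
  introduced by \cite{Jordan2018}, and \cite{BarbourLo2022} write the
  recursion in terms of~$Q$. Equation~\eqref{eq:Qe} is equivalent to
  the recursion for star counts in \cite{HP2016}, who also combine
  these counts into martingales. The idea of deriving
  Lemma~\ref{l:vanish} from the submartingale $F_0^\circ$ is taken
  from \cite{HP2021}. For $p^\ast<p<1$, the function $(1-\rho)h$ is
  the survival probability found by \cite{HP2020}. Finally, passing to
  the increments of a harmonic function as in~\eqref{eq:incr} is
  classical for chains whose upward jumps have size one; see e.g.\
  \cite{ChenZhang2014}. Our contribution is the observation that the
  kernel in~\eqref{eq:incr} has constant column sums, and that this
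  suffices to prove the whole theorem. Everything we use from this
  list is proved below.
\end{remark}

\section{Preparation}\label{S:prep}
In this section, $p\in(0,1]$, and $B_k$ denotes a binomial random
variable with parameters $k$ and~$p$.

\subsection{A recursion for the degrees}
For $f:\mathbb N_0\to\mathbb R$, we define
$$
  \mu_n(f):=\sum_{k\geq0}F_k^\circ(n)f(k),
  \qquad
  Qf(k):=pk\big(f(k+1)-f(k)\big)+\mathbf E[f(B_k)]-f(k).
$$
For fixed $n$, the random variable $\mu_n(f)$ takes finitely many
values, so it is integrable for every~$f$.

\begin{proposition}[Evolution of $\mu_n$]\label{P:rec}
  For all $f:\mathbb N_0\to\mathbb R$ and $n\geq n_0$,
  \begin{equation}\label{eq:rec}
    \mathbf E[\mu_{n+1}(f)\mid\mathcal F_n]
    =\mu_n(f)+\frac{\mu_n(Qf)}{n+1}.
  \end{equation}
\end{proposition}

\begin{proof}
  Given $\mathcal F_n$, a vertex of degree $k$ is joined to the new
  vertex with probability $pk/n$. The parent has degree $k$ with
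  probability $F_k^\circ(n)$, in which case the degree of the new
  vertex is distributed as~$B_k$. Adding the contributions of the old
  vertices and of the new one,
  \begin{align*}
    (n+1)\mathbf E[\mu_{n+1}(f)\mid\mathcal F_n]
    &=\sum_{k\geq0}F_k^\circ(n)\Big(nf(k)+pk\big(f(k+1)-f(k)\big)
      +\mathbf E[f(B_k)]\Big)\\
    &=(n+1)\mu_n(f)+\mu_n(Qf).\qedhere
  \end{align*}
\end{proof}

\begin{lemma}[Fixed positive degrees are rare]\label{l:vanish}
  For every $k\geq1$, we have $F_k^\circ(n)\xrightarrow{n\to\infty}0$
  almost surely.
\end{lemma}

\begin{proof}
  There is a bounded function $g\geq0$ with $Qg\geq1_{\{k\}}$. Indeed,
  for $p<1$ take $g=(1-p)^{-k}1_{\{0\}}$, so that
  $Qg(\ell)=(1-p)^{\ell-k}1_{\ell\geq1}$. For $p=1$ take
  $g=1_{\{k+1,k+2,\dots\}}$, so that $Qg=k1_{\{k\}}$.

  Since $Q1_{\{k\}}\geq-(k+1)1_{\{k\}}$, equation~\eqref{eq:rec} shows
  that both $\mu_n(g)$ and $F_k^\circ(n)+(k+1)\mu_n(g)$ are bounded
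  submartingales. Hence, $F_k^\circ(n)$ converges almost surely and in
  $\mathcal L^1$ to some $L\geq0$. Taking expectations
  in~\eqref{eq:rec} and summing over $n$ gives
  $$
    \sum_{n\geq n_0}\frac{\mathbf E[F_k^\circ(n)]}{n+1}
    \leq\sum_{n\geq n_0}\mathbf E[\mu_{n+1}(g)-\mu_n(g)]
    \leq\sup g<\infty.
  $$
  As the harmonic series diverges, $\mathbf E[L]=0$.
\end{proof}

\subsection{An auxiliary function}
By~\eqref{eq:rec}, every solution of $Qh=0$ gives a martingale. The
next identity will tell us when our solution is bounded. What matters
is that its right hand side does not depend on~$j$.

\begin{lemma}[A binomial sum]\label{l:sum}
  For every $j\geq0$,
  $$\sum_{k>j}\frac{\mathbf P(B_k\leq j)}{k}=\log\frac1p.$$
\end{lemma}

\begin{proof}
  Let $k>j$, and let $B_k$ count how many of $k$ independent uniform
  points in $[0,1]$ fall into $[0,p]$. Then $B_k\leq j$ if and only if
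  the $(j+1)$st smallest point exceeds~$p$. This point has density
  $k\binom{k-1}{j}t^j(1-t)^{k-1-j}$. By monotone convergence and the
  negative binomial series,
  \[
    \sum_{k>j}\frac{\mathbf P(B_k\leq j)}{k}
    =\int_p^1t^j\sum_{i\geq0}\binom{i+j}{j}(1-t)^i\,dt
    =\int_p^1\frac{t^j}{t^{j+1}}\,dt=\log\frac1p.\qedhere
  \]
\end{proof}

\begin{lemma}[The harmonic function $h$]\label{l:h}
  For $k\geq0$, let
  $$
    h(k):=\sum_{m=1}^ka_m\binom km,\qquad\text{where}\quad
    a_m:=(-1)^{m-1}\prod_{\ell=1}^{m-1}\Big(1-\frac{1-p^\ell}{p\ell}\Big).
  $$
  Then $Qh=0$, the function $h$ is non-decreasing with $h(0)=0$ and
  $h(1)=1$, and
  $$
    h(\infty):=\lim_{k\to\infty}h(k)=
    \begin{cases}
      \infty,&\text{if }p\leq p^\ast,\\
      1/(1-\rho),&\text{if }p>p^\ast.
    \end{cases}
  $$
\end{lemma}

\begin{proof}
  Write $e_m(k):=\binom km$. For $m\geq1$, we have
  $\mathbf E[e_m(B_k)]=p^me_m(k)$ and
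  $$k\big(e_m(k+1)-e_m(k)\big)=ke_{m-1}(k)=me_m(k)+(m-1)e_{m-1}(k).$$
  Therefore,
  \begin{equation}\label{eq:Qe}
    Qe_m=(pm+p^m-1)e_m+p(m-1)e_{m-1}.
  \end{equation}
  At each $k$, only finitely many terms of $h=\sum_{m\geq1}a_me_m$
  contribute to $Qh(k)$, so
  $$Qh=\sum_{m\geq1}\big((pm+p^m-1)a_m+pm\,a_{m+1}\big)e_m=0$$
  by the definition of the $a_m$.

  Next, consider the increments $d_k:=h(k+1)-h(k)$. Clearly, $h(0)=0$
  and $d_0=h(1)=1$. Since $h(k)-h(B_k)=\sum_{j=0}^{k-1}1_{B_k\leq j}\,d_j$,
  the equation $Qh(k)=0$ reads
  \begin{equation}\label{eq:incr}
    d_k=\sum_{j=0}^{k-1}\frac{\mathbf P(B_k\leq j)}{pk}\,d_j,
    \qquad k\geq1.
  \end{equation}
  By induction, all $d_k$ are non-negative, i.e.\ $h$ is
  non-decreasing.

  By Lemma~\ref{l:sum}, the coefficients of $d_j$ in~\eqref{eq:incr},
  summed over $k>j$, add up to $\rho$ for every~$j$. Hence, summing
  \eqref{eq:incr} over $1\leq k<K$ gives $h(K)-1\leq\rho\,h(K)$, which
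  shows that $h(\infty)<\infty$ if $\rho<1$. Summing over all $k\geq1$
  instead, and exchanging the sums of non-negative terms, gives
  \begin{equation}\label{eq:key}
    h(\infty)=1+\rho\,h(\infty).
  \end{equation}
  If $\rho<1$, it follows that $h(\infty)=1/(1-\rho)$. If $\rho\geq1$,
  then \eqref{eq:key} has no solution in $[0,\infty)$, so
  $h(\infty)=\infty$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S:proof}
Since $F_0^\circ(n)\leq H_q^\circ(n)\leq1$ for all $q\in[0,1]$,
assertion~1.\ follows once we show $F_0^\circ(n)\to1$ almost surely.
For $p=0$ this is clear, because all new vertices are isolated.

Let $p>0$. By Proposition~\ref{P:rec} and Lemma~\ref{l:h},
$M_n:=\mu_n(h)$ is a non-negative martingale, so it converges almost
surely to a finite limit~$M_\infty$. As $h$ is non-decreasing,
Markov's inequality gives, for every $K\geq1$,
$$
  1-F_0^\circ(n)\leq\sum_{k=1}^{K-1}F_k^\circ(n)+\frac{M_n}{h(K)}.
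$$
We let $n\to\infty$, using Lemma~\ref{l:vanish}, and then
$K\to\infty$, and obtain
\begin{equation}\label{eq:limsup}
  \limsup_{n\to\infty}\big(1-F_0^\circ(n)\big)
  \leq\frac{M_\infty}{h(\infty)}\qquad\text{almost surely.}
\end{equation}
If $p\leq p^\ast$, then $h(\infty)=\infty$ and the right hand side
is~0. This proves~1.

If $p>p^\ast$, then $h(\infty)=1/(1-\rho)$. From $h(0)=0$ and
$h\leq h(\infty)$ we get $1-F_0^\circ(n)\geq(1-\rho)M_n$. Together
with~\eqref{eq:limsup}, this shows
$F_0^\circ(n)\to1-(1-\rho)M_\infty$ almost surely. For $q\in[0,1)$,
Lemma~\ref{l:vanish} and domination by $\sum_kq^k$ now yield
$$
  H_q^\circ(n)=F_0^\circ(n)+\sum_{k\geq1}F_k^\circ(n)q^k
  \xrightarrow{n\to\infty}1-(1-\rho)M_\infty
  \qquad\text{almost surely.}
$$
Both $H_q^\circ(n)$ and the martingale $M_n$ are bounded. Hence,
$$
  \lim_{n\to\infty}\mathbf E[H_q^\circ(n)]
  =1-(1-\rho)M_{n_0}
  =1-(1-\rho)\sum_{m\geq1}a_m\frac{S_m^\circ(n_0)}{m!}
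  =x_\infty,
$$
where we have used $\sum_kF_k^\circ(n_0)\binom km=S_m^\circ(n_0)/m!$.
Finally, $h(k)\geq1$ for $k\geq1$ implies
$M_{n_0}\geq1-F_0^\circ(n_0)$. This is positive if $G_{n_0}$ has an
edge, and then $x_\infty<1$. \qed

\end{document}
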